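\documentclass[tightenlines,eqsecnum,floats,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Fermionic Love numbers of rotating and non-spherical acoustic black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the static Dirac response of stationary acoustic black holes (ABHs) in (3+1) and (2+1) dimensions without assuming spherical symmetry or separability. The Fermionic Love numbers form a Hermitian matrix, which we identify with the particle flux through the horizon. Under a red-shift condition on the horizon and a condition on the ergoregion, we prove that this matrix is strictly positive, so that no regular tidal solution has zero response. The theorem covers non-extremal static holes of any shape and with any number of horizons, non-extremal rigidly rotating holes with subsonic poloidal flow, and a class of flows whose horizon is not a Killing horizon. It applies equally to gravitational black holes. Three exact results follow. For any incompressible potential flow, the lowest Love number is the horizon area divided by $8\pi$ in (3+1) dimensions, and the horizon length divided by $4\pi$ in (2+1) dimensions. For the rotating draining bathtub we obtain all multipoles in closed form. For static (2+1) dimensional holes the lowest Love number is an analytic capacity.
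\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A body placed in a steady external field acquires induced multipole moments, and its Love numbers measure their size. For four-dimensional black holes in general relativity the Bosonic Love numbers are zero \cite{BP,DN,HJPSS}. Chakraborty, Heidmann and Pani discovered that the Fermionic ones are not, either for Schwarzschild or for Kerr \cite{CHP}.

Acoustic black holes (ABHs) \cite{Unruh,Visser} show which of these properties depend on Einstein's equations. Their scalar Love numbers were computed in Ref.~\cite{DeLuca}, with rotation included in (2+1) dimensions, and frequency corrections were added in Ref.~\cite{Datta}. Du and Zhang \cite{DZ} treated the spinor field on the two simplest non-rotating ABHs. They found power laws without zeros, and they asked for the extension to rotation and for the reason behind the absence of zeros.

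The spherical case has since been settled. After the Reissner--Nordstr\"om calculations \cite{RN}, Pang, Tian and Zhang \cite{PTZ} solved the static Dirac equation on an arbitrary static spherical black hole, and showed that its Love numbers vanish exactly when it is extremal (see also \cite{TZlqg}). Tang and Zhang \cite{TZ} extended the Kerr result to Kerr--Newman, and noted that a geometric explanation was still missing. All these works separate variables and solve a radial equation. That method is not available for a deformed horizon, for several horizons, or for a generic rotating background.

In this work we prove that the response is nonzero without solving the equation. The Love numbers equal a flux of the Dirac current through the horizon, and a regular solution with zero flux must vanish identically. We then use the flux to compute Love numbers that, to our knowledge, were not known.

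Several of the tools have a history. That the horizon flux is non-negative is the familiar absence of Fermionic superradiance, which is also invoked in Ref.~\cite{CHP}. Das, Gibbons and Mathur \cite{DGM} obtained the low-energy absorption of spinors by spherical holes from conformal flatness. Flux arguments were used to exclude Dirac bound states on spherical or separable backgrounds in Refs.~\cite{FSY,Dafermos}. Our weighted estimate at the horizon follows the multiplier method used for unique continuation from bifurcate horizons \cite{IK}, from infinity \cite{ASS}, and from compact horizons of constant surface gravity \cite{Petersen}. We derive the version we need in full.

The paper is arranged as follows. Section~\ref{sec:gen} relates the Love numbers to the flux and proves their positivity. Section~\ref{sec:4d} treats static holes of arbitrary shape and incompressible flows in (3+1) dimensions. Section~\ref{sec:3d} treats rotating holes and static holes of arbitrary shape in (2+1) dimensions. Section~\ref{sec:con} contains a summary and the questions left open.

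\section{Love number of a general stationary ABH}\label{sec:gen}

\subsection{Spinor field and horizon flux}

Let $d=3$ or $2$ be the number of space dimensions. The massless Dirac equation is conformally invariant, so we may take the metric to be
\begin{equation}\label{metric}
g=-dt^2+\gamma_{ij}\,(dy^i-v^i dt)(dy^j-v^j dt),
\end{equation}
with smooth time-independent coefficients. For a fluid, $v$ is the velocity and $\gamma_{ij}=\delta_{ij}/c_s^2$, with $c_s\to1$ and $v\to0$ at infinity. We allow any asymptotically flat $\gamma_{ij}$, so that Eq.~\eqref{metric} also describes stationary gravitational black holes in horizon-penetrating coordinates. Spatial lengths are measured with $\gamma$, and ``subsonic'' means $|v|<1$.

The exterior is a connected region of $\mathbb{R}^d$ bounded by a smooth compact horizon $H$, which may have several components. On $H$ we have $v_n\equiv v\cdot n=-1$, where $n$ is the unit normal pointing into the exterior.

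We use the comoving frame, formed by $e_0=\partial_t+v$ and a $\gamma$-orthonormal spatial frame. A time-independent two-component spinor (a Weyl spinor if $d=3$) obeys
\begin{equation}\label{dirac}
(\sigma^i+v^i)\,\partial_i\psi+\mathcal{C}\psi=0 ,
\end{equation}
where $\sigma^i$ are the Pauli matrices contracted with the spatial frame and the smooth matrix $\mathcal{C}$ contains the spin connection. We call $\psi$ \emph{regular} if it is smooth up to $H$. The current $\psi^\dagger(\sigma^i+v^i)\psi$ is conserved, so the inward flux
\begin{equation}\label{flux}
\Phi(\psi,\psi')=-\oint\psi^\dagger(\sigma_n+v_n)\psi'\,dS,\qquad \Phi[\psi]\equiv\Phi(\psi,\psi),
\end{equation}
is the same on every surface enclosing $H$. Let $\psi_\pm=\frac12(1\pm\sigma_n)\psi$ be the outgoing and ingoing parts. Evaluating the flux on $H$ gives
\begin{equation}\label{fluxH}
\Phi[\psi]=2\oint_H|\psi_-|^2\,dS .
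\end{equation}

Next we evaluate it far away. In flat space with radius $\rho$, a static solution has the expansion
\begin{equation}\label{modes}
\psi=\rho^{-\frac{d-1}{2}}\sum_\alpha\left(a_\alpha\,\rho^{\lambda}-b_\alpha\,\rho^{-\lambda}\sigma_n\right)Y_\alpha .
\end{equation}
Here $\alpha=(\ell,m)$ and $\lambda=\ell+\frac12$ for $d=3$, while $\alpha=m$ and $\lambda=|m|$ for $d=2$, with half-integer $\ell$ and $m$. The spinor harmonics $Y_\alpha$ and $\sigma_nY_\alpha$ together form an orthonormal basis on the unit sphere. The $a_\alpha$, of which finitely many are nonzero, are the tidal moments, and the $b_\alpha$ are the induced moments. Orthonormality gives
\begin{equation}\label{fluxinf}
\Phi[\psi]=2\,\mathrm{Re}\,a^\dagger b .
\end{equation}
If the background is static and spherical outside some ball, Eq.~\eqref{modes} is exact there after a change of frame and a conformal rescaling (Sec.~\ref{sec:static}), whatever the flow does inside the ball.

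For other far fields one needs a rule that splits a solution into a tide $\sum a_\alpha\psi_\alpha^{\rm tide}$ and a decaying response $\psi^{\rm resp}$. We require only that pure tides carry no flux, $\Phi(\psi^{\rm tide}_\alpha,\psi^{\rm tide}_{\alpha'})=0$. The usual analytic continuation in $\lambda$ \cite{CHP} has this property: the flux of the growing series is constant, but it is also a series in $r^{2\lambda-j}$ with integer $j$, so it vanishes for generic $\lambda$. The induced moments are $b_\alpha=\Phi(\psi_\alpha^{\rm tide},\psi^{\rm resp})$, which is the coefficient of the decaying mode whenever the equation separates. A response decays too fast to carry flux by itself, so Eq.~\eqref{fluxinf} holds again.

Write $b=\cR a$ for regular solutions. When $\cR$ is diagonal, the ratios of decaying to growing coefficients in $\psi_\mp$ are $\pm\cR$, and their real parts are the Love numbers $\cF_{\pm\frac12\ell m}$ of Refs.~\cite{CHP,DZ,PTZ}, up to the factor $r_+^{2\lambda}$ that makes them dimensionless. In general the multipoles mix, and the Love numbers form the Hermitian matrix $\cF=\frac12(\cR+\cR^\dagger)$. Comparing Eqs.~\eqref{fluxH} and \eqref{fluxinf}, we obtain
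\begin{equation}\label{master}
a^\dagger\cF a=\mathrm{Re}\,a^\dagger b=\oint_H|\psi_-|^2\,dS .
\end{equation}
Thus $\cF$ is non-negative. It is also unchanged if decaying terms are moved between the response and the flux-free tides, since the right-hand side does not refer to the split.

The scalar field behaves differently. Its conserved flux, evaluated on $r^\ell+k\,r^{-\ell-1}$, is proportional to $\mathrm{Im}\,k$. It therefore says nothing about the scalar Love number $\mathrm{Re}\,k$, which can vanish or take either sign.

\subsection{Conditions on the background}

To show that the integral in Eq.~\eqref{master} cannot vanish we need two conditions.

Let $x$ be a smooth time-independent function that is positive outside $H$ and has a simple zero on $H$. Near $H$ define
\begin{equation}
L^\mu=\nabla^\mu x,\qquad \kappa=\frac{g(L,L)}{2x},\qquad \theta_{AB}=g(\nabla_{e_A}L,e_B),
\end{equation}
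where $e_A$ is a local orthonormal frame tangent to the spatial surfaces $x=\text{const}$. The function $\kappa$ is smooth. On the horizon $L$ is the null generator and $\nabla_LL=\kappa L$.

\medskip\noindent
\textbf{(A)} For some choice of $x$, at every point of $H$,
\begin{equation}\label{condA}
\kappa>0\qquad\text{and}\qquad K_{AB}\equiv\frac1{2\kappa}\left[\Big(\kappa-\frac{L\kappa}{2\kappa}\Big)\delta_{AB}-\theta_{AB}\right]\ \text{is positive definite}.
\end{equation}

If $x$ is the distance to $H$, then $L=\partial_t+v_\parallel$ on $H$, $\kappa=\partial_nv_n$ is the local surface gravity, and $\theta_{AB}$ is the rate of strain of the tangential flow $v_\parallel$. So (A) says that the red shift is faster than the stretching of the horizon. It holds automatically in three cases.
\begin{enumerate}
\item The flow crosses $H$ at right angles with $\partial_nv_n>0$. Then $L=\partial_t$ and $\theta_{AB}=L\kappa=0$. The surface gravity need not be constant.
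\item Each component of $H$ is a Killing horizon of some $\xi=\partial_t+\Omega_H\partial_\phi$, with surface gravity $\kappa_H>0$. Taking $x=-g(\xi,\xi)$ gives $L=2\kappa_H\xi$, $\kappa=2\kappa_H^2$ and $\theta_{AB}=L\kappa=0$ on $H$.
\item $d=2$, $v_\parallel$ has no zero on $H$, and the time average $\bar\kappa$ of $\partial_nv_n$ along each generator is positive. No axisymmetry is needed.
\end{enumerate}
To check the third case, label the quantities built from the distance function by $0$, so that $\theta_0=L_0\ln|v_\parallel|$. Put $x=x_0/P$ with $P>0$. Then $L=L_0/P$, $\theta=\theta_0/P$ and $\kappa=G/P^2$, where $G=\kappa_0P-L_0P$. Condition (A) becomes $G>0$ and $L_0\ln(|v_\parallel|\sqrt G)<\kappa_0$. Choose the periodic $G>0$ with $L_0\ln(|v_\parallel|\sqrt G)=\kappa_0-\bar\kappa$. The required positive periodic $P$ is then $P(t)=\int_t^\infty G(t')\exp(-\int_t^{t'}\kappa_0)\,dt'$.

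The second condition concerns the ergoregion, where Eq.~\eqref{dirac} is not elliptic.

\medskip\noindent
\textbf{(B)} At least one of the following holds strictly outside $H$.
\begin{itemize}
\item[(B1)] The flow is subsonic.
\item[(B2)] The background is axisymmetric and the poloidal flow is subsonic. Equivalently, at each point some $\partial_t+\Omega\,\partial_\phi$ is timelike.
\item[(B3)] The flow is subsonic outside a collar of $H$. In the collar $\gamma$ and $v$ are real analytic, and the collar is foliated, starting from $H$, by closed surfaces on which $|v_n|<1$.
\end{itemize}
The analyticity in (B3) is automatic for incompressible potential flows with constant $c_s$, whose velocity is harmonic.

\subsection{Positivity of the Love numbers}\label{sec:proof}

Assume (A) and (B), and let $\psi$ be a regular solution with $\Phi[\psi]=0$. We show in three steps that $\psi=0$.

\medskip\noindent
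\emph{Step 1: $\psi$ vanishes to infinite order on $H$.}
On the surfaces $x=\text{const}$ we have $2\kappa x=|dx|_\gamma^2\,(1-v_n^2)$. Hence $1+v_n$ equals $x$ times a smooth positive function, while $1-v_n\to2$. The flux through each of these surfaces is zero, that is,
\begin{equation}\label{balance}
\oint(1+v_n)\,|\psi_+|^2\,dS=\oint(1-v_n)\,|\psi_-|^2\,dS .
\end{equation}
Suppose $\psi=O(x^j)$, which is true for $j=0$. The left side is $O(x^{2j+1})$, so the Taylor coefficient of $x^j$ in $\psi_-$ vanishes. The right side is then $O(x^{2j+2})$, so the coefficient of $x^j$ in $\psi_+$ vanishes too. Thus $\psi=O(x^{j+1})$. By induction, $\psi$ and all its derivatives vanish on $H$.

\medskip\noindent
\emph{Step 2: $\psi$ vanishes near $H$.}
Introduce
\begin{equation}
\hat g=\frac{2\kappa}{x}\,g,\qquad s=-\ln x,\qquad Z=\frac{L}{2\kappa}.
\end{equation}
Then $Zx=x$, and $N\equiv\hat\nabla s=-Z$ is a unit vector for $\hat g$. Let $\nu$ be the multiple of the ingoing null vector $\partial_t+v-n$ for which $\nu x=1$. It is smooth up to $H$. The vectors
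\begin{equation}
Z,\qquad T=Z-x\nu,\qquad E_A=\sqrt{x/2\kappa}\;e_A
\end{equation}
form a $\hat g$-orthonormal frame, with $\hat g^{-1}=Z\otimes Z-T\otimes T+\sum_AE_A\otimes E_A$. We write $\|du\|^2=|Zu|^2+|Tu|^2+\sum_A|E_Au|^2$. Below, $C$ and $c$ denote positive constants.

Squaring the Dirac operator gives $|\Box_g\psi|\le C(|\partial\psi|+|\psi|)$, where $\Box_g$ acts on each component as on a scalar. Moreover
\begin{equation}
\hat\Box u=\frac{x}{2\kappa}\Box_gu-\frac{d-1}{2}\,Zu+O(x|\partial u|),
\end{equation}
and $x|\partial u|\le C\|du\|$ because $(Z,\nu,e_A)$ is a smooth frame. Therefore
\begin{equation}\label{ineq}
|\hat\Box\psi|\le C\big(\|d\psi\|+|\psi|\big).
\end{equation}

We need the Hessian $K^{\mu\nu}=\hat\nabla^\mu\hat\nabla^\nu s=\frac12\mathcal{L}_Z\hat g^{\mu\nu}$. The smooth fields $\nu+[Z,\nu]$ and $[Z,e_A]$ annihilate $x$, so they are smooth combinations of $T$ and the $e_B$. The symmetric part of $g([Z,e_A],e_B)$ is $-\theta_{AB}/2\kappa$. From
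\begin{equation}
[Z,T]=-x\,(\nu+[Z,\nu]),\qquad
[Z,E_A]=\tfrac12(1-Z\ln\kappa)\,E_A+\sqrt{x/2\kappa}\;[Z,e_A],
\end{equation}
we find $K=\sum K_{AB}\,E_A\otimes E_B+O(\sqrt x)$ in the frame $(Z,T,E_A)$, with $K_{AB}$ as in Eq.~\eqref{condA}. Choose a constant $\mu>0$ such that $K_{AB}\ge2\mu\,\delta_{AB}$ on $H$. In a thin enough collar $0<x<\epsilon$, every real function $U$ then satisfies
\begin{equation}\label{convex}
(K-\mu\hat g^{-1})(dU,dU)+2\mu\,(NU)^2\ge\frac\mu2\,\|dU\|^2 .
\end{equation}

Let $u$ be real, time-independent and compactly supported in this collar. For $\tau>0$ set
\begin{equation}
U=e^{\tau s}u,\qquad w=\tfrac12\hat\Box s-\mu,\qquad MU=NU+wU .
\end{equation}
Since $\hat\Box s=-\nabla_\mu Z^\mu+\frac{d+1}{2}(1-Z\ln\kappa)$ is smooth up to $H$, both $w$ and $\|dw\|$ are bounded. Direct differentiation gives
\begin{equation}
e^{\tau s}\hat\Box u=\hat\Box U+\tau(\tau-2\mu)\,U-2\tau MU .
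\end{equation}
We multiply by $-MU$ and integrate over a slice $t=\text{const}$ with the measure $\sqrt{-\hat g}\,d^dy$. Nothing depends on $t$, so divergences integrate to zero, and
\begin{align}
-\int\hat\Box U\,NU&=\int\Big[K(dU,dU)-\tfrac12(\hat\Box s)\,\hat g^{-1}(dU,dU)\Big],\\
-\int\hat\Box U\,wU&=\int\Big[w\,\hat g^{-1}(dU,dU)+U\hat g^{-1}(dw,dU)\Big],\\
-\int U\,MU&=\mu\int U^2 .
\end{align}
Combining them yields
\begin{equation}
-\int e^{\tau s}\hat\Box u\;MU=\int\Big[(K-\mu\hat g^{-1})(dU,dU)+U\hat g^{-1}(dw,dU)+\mu\tau(\tau-2\mu)U^2+2\tau(MU)^2\Big].
\end{equation}
Now use Eq.~\eqref{convex}, together with $(NU)^2\le2(MU)^2+CU^2$ and $|U\hat g^{-1}(dw,dU)|\le\frac\mu4\|dU\|^2+CU^2$. For large $\tau$ the right side is at least $\int[\frac\mu4\|dU\|^2+\frac\mu2\tau^2U^2+\tau(MU)^2]$. The left side is at most $\int[\tau(MU)^2+(e^{\tau s}\hat\Box u)^2/4\tau]$. We arrive at the Carleman estimate
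\begin{equation}\label{carleman}
c\,\tau\int x^{-2\tau}\big(\|du\|^2+u^2\big)\le\int x^{-2\tau}(\hat\Box u)^2 ,
\end{equation}
with $c$ independent of $\tau$. By cutting off at $x\sim\delta$ and letting $\delta\to0$, it extends to functions that vanish to infinite order at $x=0$.

Take a cutoff $\zeta(x)$ equal to $1$ for $x\le\epsilon/2$ and to $0$ near $x=\epsilon$. By Step 1 we may apply Eq.~\eqref{carleman} to the real components of $\zeta\psi$ and add the results. For large $\tau$, Eq.~\eqref{ineq} lets the left side absorb the part $x<\epsilon/2$ of the right side. The remaining part is at most $C(\epsilon/2)^{-2\tau}$. Hence
\begin{equation}
\int_{x<\epsilon/2}|\psi|^2\le\int_{x<\epsilon/2}\Big(\frac{\epsilon}{2x}\Big)^{2\tau}|\psi|^2\le\frac C\tau .
\end{equation}
Letting $\tau\to\infty$ shows that $\psi=0$ for $x<\epsilon/2$.

\medskip\noindent
\emph{Step 3: $\psi$ vanishes everywhere.}
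We use two classical theorems. Let $\mathcal{E}$ be a scalar second-order elliptic operator with smooth real coefficients. Aronszajn's theorem \cite{Aronszajn} states that a vector-valued solution of $|\mathcal{E}\psi|\le C(|\partial\psi|+|\psi|)$ on a connected open set vanishes identically if it vanishes on an open subset. Holmgren's theorem \cite{John} states that a solution of a linear system with analytic coefficients vanishes near a non-characteristic surface if it vanishes on one side of it.

In case (B1) we apply Aronszajn's theorem with $\mathcal{E}=(\gamma^{ij}-v^iv^j)\partial_i\partial_j$.

In case (B2) we decompose $\psi$ into azimuthal modes, each of which vanishes near $H$. Around any exterior point choose a constant $\Omega$ that makes $\xi=\partial_t+\Omega\partial_\phi$ timelike. On a single mode $\xi^\mu\xi^\nu\partial_\mu\partial_\nu$ reduces to lower-order terms, and $g^{\mu\nu}+C\xi^\mu\xi^\nu$ is positive definite for large $C$. Aronszajn's theorem thus applies around every point, and the mode vanishes because the exterior is connected.

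In case (B3) the leaves are non-characteristic, since $\det(\sigma_n+v_n)=v_n^2-1\ne0$. If $\psi$ vanishes up to one leaf, Holmgren's theorem and compactness make it vanish up to a later one. So it vanishes in the whole collar, and Aronszajn's theorem covers the subsonic remainder.

\medskip
Together with Eq.~\eqref{master}, this proves our main result.

\medskip\noindent
\textbf{Theorem.} \emph{On a background \eqref{metric} satisfying (A) and (B), every nonzero regular static solution has $\Phi[\psi]>0$. Its tidal and induced moments therefore obey}
\begin{equation}
a^\dagger\cF a=\mathrm{Re}\,a^\dagger b>0 .
\end{equation}
\emph{In particular $b\neq0$, so no superposition of tides has zero response. Also $a\ne0$, so there is no decaying static hair, and a tide determines its regular solution uniquely.}

\medskip
Step 1 shows why non-extremality matters. The two sides of Eq.~\eqref{balance} begin with an odd and an even power of $x$, so they cannot balance. At a degenerate horizon where $1+v_n$ has a double zero this obstruction disappears, in agreement with the zeros found in Ref.~\cite{PTZ}.

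\section{Love number of (3+1) dimensional ABH}\label{sec:4d}

\subsection{Static hole of arbitrary shape}\label{sec:static}

Suppose that $V^2=1-|v|^2$ is positive outside $H$ with a simple zero on $H$, and that the one-form $v_i\,dy^i/V^2$ is closed. The metric is then locally static,
\begin{equation}
g=-V^2dt_s^2+h,\qquad h_{ij}=\gamma_{ij}+\frac{v_iv_j}{V^2},\qquad dt_s=dt+\frac{v_i\,dy^i}{V^2}.
\end{equation}
Such velocity fields exist for every shape of $H$: one solves $v/(1-|v|^2)=\nabla\Theta$, with $\Theta=-\ln(\text{distance to }H)$ near $H$. Conditions (A) and (B1) hold, so the theorem applies. We now assume spherical symmetry outside some ball, and show that a regular solution exists for every tide. The argument is the same for $d=2$.

Boosting to the static frame and removing a factor $V^{-1/2}$ turns Eq.~\eqref{dirac} into
\begin{equation}
D_h\chi=0,\qquad \chi=(1+\sigma\cdot v)^{1/2}\psi ,
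\end{equation}
where $D_h$ is the Dirac operator of $h$. This equation is conformally covariant. Far away $h$ is conformally flat, which gives Eq.~\eqref{modes} with $\rho$ the isotropic radius. We may also add a point at infinity and obtain a compact manifold $\Sigma$ with boundary $H$. Solutions that are smooth at the added point are the decaying ones.

Near $H$ choose the first frame vector along $-v$, and label spinor components by the eigenvalue of $\sigma_1$. Then
\begin{equation}
\chi_+=V\,(1+|v|)^{-1/2}\,\psi_+,\qquad \chi_-=(1+|v|)^{1/2}\,\psi_- .
\end{equation}
A smooth even function of $V$ is a smooth function of $V^2$ \cite{Whitney}. Hence $\psi$ is regular exactly when $\chi$ extends smoothly to negative $V$ with $\chi_+$ odd and $\chi_-$ even. With $y$ now denoting coordinates along $H$, this reads
\begin{equation}
\mathcal{I}\chi=\chi,\qquad (\mathcal{I}\chi)(V,y)\equiv-\sigma_1\,\chi(-V,y).
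\end{equation}
The metric extends as well. Since $v=-n$ on $H$, the one-form dual to $v$ is $k\,d(V^2)+V^2\omega$, with smooth $k\neq0$ and smooth $\omega$. So $h=\gamma+(2k\,dV+V\omega)^2$ is smooth, nondegenerate and invariant under $V\to-V$. This reflection reverses the first vector of the static frame and preserves the others. It follows that $\mathcal{I}$ anticommutes with $D_h$.

Glue two copies of $\Sigma$ along $H$, identifying spinors by $-\sigma_1$. This is the invertible double of Ref.~\cite{BW}. The pair $\mathcal{D}=(D_h,-D_h)$ is a smooth skew-adjoint elliptic operator on a closed manifold, and $\mathcal{I}$ exchanges the two copies. The kernel of $\mathcal{D}$ splits into parts with $\mathcal{I}=\pm1$. In either part one of $\chi_\pm$ vanishes on $H$. Current conservation on $\Sigma$ gives $\oint_H(|\chi_+|^2-|\chi_-|^2)=0$, so the other vanishes too. Extending $\chi|_\Sigma$ by zero then gives a weak solution, which is smooth by ellipticity and zero by Aronszajn's theorem. Hence $\mathcal{D}$ is invertible.

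Given a tide $\chi^{\rm tide}$, take a cutoff $\zeta$ supported in the spherical region and equal to $1$ near infinity. Then $j=D_h(\zeta\chi^{\rm tide})$ has compact support. The source $(-j,j)$ is odd under $\mathcal{I}$, so $\mathcal{D}^{-1}(-j,j)$ is even and has the form $(\chi',\chi')$. The spinor $\zeta\chi^{\rm tide}+\chi'$ is the required regular solution. We conclude that \emph{the full Love matrix exists and is positive definite, for any shape and any number of horizons.}

As a check, take the spherical metric $h=dr^2/f+r^2d\Omega^2$ with $f=1-(r_+/r)^k$, where $k$ is now a positive integer. Its isotropic radius is given by $r^{k/2}=\rho^{k/2}+r_+^k/(4\rho^{k/2})$, and the horizon lies at $\rho_H=4^{-1/k}r_+$. Imposing $\chi_+=0$ there in Eq.~\eqref{modes} gives $\cF=\rho_H^{2\lambda}$, which is the formula of Ref.~\cite{PTZ}. For $k=1$ this is the Schwarzschild value \cite{CHP}. For the canonical ABH, $k=4$, it is
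\begin{equation}\label{canon}
\cF_{\ell m}=2^{-(\ell+\frac12)}\,r_+^{2\ell+1}.
\end{equation}
The preprint \cite{DZ} quotes $4^{-(\ell+1/2)}$ instead. Its hypergeometric solution agrees with Eq.~\eqref{canon}: the parameter $\frac12+\frac\lambda4$ found there gives the exponent $\lambda/2$, rather than $\lambda$, in the final expansion.

\subsection{Incompressible flow}\label{sec:area}

Now let $c_s=1$ and $\nabla\cdot v=\nabla\times v=0$ in the exterior. The drains may have any number, position and strength, so the metric is in general neither static nor symmetric.

In an orthonormal frame the Dirac operator is the contraction of the Dirac matrices with $e_a+\frac12\mathrm{div}\,e_a$, plus a term linear in the three-form $e^a\wedge de_a$. For the coframe $(dt,\,dy^i-v^idt)$, the only possibly nonzero divergence is $\nabla\cdot v$, and the three-form is $d(v_idy^i)\wedge dt$. Both vanish here, so Eq.~\eqref{dirac} becomes
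\begin{equation}\label{potential}
(\sigma+v)\cdot\nabla\psi=0 .
\end{equation}
Every constant spinor $\psi_0$ is therefore a regular solution. Its tide is the lowest multipole, with $a^\dagger a=4\pi|\psi_0|^2$. Any other regular solution with this tide differs from it by a decaying one, for which $\psi_-=0$ on $H$ by Eq.~\eqref{master}. It gives the same value of $\cF$, so conditions (A) and (B) are not needed here.

Since $\oint_Hn\,dS=0$, the horizon integral is
\begin{equation}
\oint_H|\psi_-|^2\,dS=\frac12\oint_H\psi_0^\dagger(1-\sigma_n)\psi_0\,dS=\frac12\,\mathrm{Area}(H)\,|\psi_0|^2 .
\end{equation}
The $\ell=\frac12$ block of the Love matrix is thus a multiple of the identity, with
\begin{equation}\label{area}
\cF_{\ell=\frac12}=\frac{\mathrm{Area}(H)}{8\pi}.
\end{equation}
Because $v_n=-1$ on $H$, this area equals the total volume drained per unit time. The lowest Love number is therefore additive over the drains and independent of where they are placed. A single spherical drain gives $r_+^2/2$, which confirms Eq.~\eqref{canon} independently.

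\section{Love number of (2+1) dimensional ABH}\label{sec:3d}

\subsection{Rotating hole}

The argument of Sec.~\ref{sec:area} holds for $d=2$ with $a^\dagger a=2\pi|\psi_0|^2$. For any arrangement of drains, with any circulations around them, it gives
\begin{equation}\label{length}
\cF_{m=\pm\frac12}=\frac{\mathrm{Length}(H)}{4\pi}.
\end{equation}
For the draining bathtub \cite{Visser}, $v=(-A\,\hat r+B\,\hat\phi)/r$, we can find all multipoles. We measure lengths in units of $r_+=A$, take $m\ge\frac12$, and put
\begin{equation}
\beta=\frac BA,\qquad \eta=\frac{1+i\beta}{2},\qquad p=m-\frac12,\qquad q=m+\frac12 .
\end{equation}
In the Cartesian frame we write $\psi=(R_1e^{ip\phi},R_2e^{iq\phi})^T$. Single-valued spinors have half-integer $m$. We keep $m$ real, which also covers the integer values used in Ref.~\cite{DZ}. With $\vartheta=r\,d/dr$, Eq.~\eqref{potential} becomes
\begin{equation}
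r(\vartheta+q)R_2=(\vartheta-i\beta p)R_1,\qquad r(\vartheta-p)R_1=(\vartheta-i\beta q)R_2 .
\end{equation}
Eliminating first $\vartheta R_2$ and then $R_2$, we find
\begin{gather}
2q\eta\,R_2=r^{-1}(\vartheta-i\beta p)R_1-r(\vartheta-p)R_1,\label{R2}\\
r^2(\vartheta+q+1)(\vartheta-p)R_1=(\vartheta-1-i\beta q)(\vartheta-i\beta p)R_1 .
\end{gather}
For $r^{-p}R_1$ as a function of $z=r^{-2}$, the last equation is hypergeometric with parameters $(-p\bar\eta,\,1-q\bar\eta;\,-p)$. Its exponents at the horizon $z=1$ are $0$ and $-\frac12-im\beta$. The regular solution is therefore
\begin{equation}
R_1=r^p\,{}_2F_1\!\left(-p\bar\eta,\,1-q\bar\eta;\,\tfrac32+im\beta;\,1-z\right).
\end{equation}
For non-integer $q$, the connection formula between $z=1$ and $z=0$ \cite{DLMF} gives
\begin{equation}
R_1=C_+\,r^p\,[1+O(r^{-2})]+C_-\,r^{-q-1}\,[1+O(r^{-2})],
\end{equation}
where each bracket is a power series in $r^{-2}$ and
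\begin{equation}
C_+=\frac{\Gamma(q)\,\Gamma(\frac32+im\beta)}{\Gamma(1+p\eta)\,\Gamma(1+q\eta)},\qquad
C_-=\frac{\Gamma(-q)\,\Gamma(\frac32+im\beta)}{\Gamma(-p\bar\eta)\,\Gamma(1-q\bar\eta)} .
\end{equation}
By Eq.~\eqref{R2}, the decaying branch has $R_2\simeq(C_-/\eta)\,r^{-q}$. Comparison with Eq.~\eqref{modes} gives $\cR_m=-C_-/(\eta C_+)$. The reflection formula for the Gamma function turns this into
\begin{align}
\cR_m&=-\frac{|\Gamma(q\eta)\Gamma(1+p\eta)|^2}{\pi\,\Gamma(q)^2}\,\frac{\sin(\pi p\bar\eta)\sin(\pi q\bar\eta)}{\sin\pi q}\notag\\
&=\frac{|\Gamma(q\eta)\Gamma(1+p\eta)|^2}{2\pi\,\Gamma(q)^2}\left[\cosh\pi m\beta+i\,\frac{\sin\pi m\,\sinh\pi m\beta-\sinh\frac{\pi\beta}{2}}{\cos\pi m}\right].
\end{align}
For $\beta\neq0$ the imaginary part has poles at $m=\frac32,\frac52,\dots$. They signal a logarithm in the large-$r$ expansion, as for the scalar field \cite{DeLuca}. The real part has no poles. A reflection of the plane sends $(m,\beta)$ to $(-m,-\beta)$, and the real part is even in $\beta$. Restoring $r_+$, we obtain for both signs of $m$
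\begin{equation}\label{bathtub}
\cF_m=r_+^{2|m|}\,\frac{\cosh\pi m\beta}{2\pi\,\Gamma(|m|+\frac12)^2}
\left|\Gamma\!\left(\frac{(2|m|+1)(1+i\beta)}{4}\right)\Gamma\!\left(1+\frac{(2|m|-1)(1+i\beta)}{4}\right)\right|^2 .
\end{equation}

Equation~\eqref{master} gives a second derivation, which does not use $C_-$ and is valid directly at half-integer $m$. On the horizon $R_1=1$, and Eq.~\eqref{R2} gives $R_2=p\bar\eta/(q\eta)$. Hence
\begin{equation}
\cF_m=\frac{|R_1-R_2|^2_{r=1}}{2|C_+|^2}=\frac{|\frac12+im\beta|^2}{2\,|q\eta\,C_+|^2}.
\end{equation}
Since $|\Gamma(\frac12+im\beta)|^2=\pi/\cosh\pi m\beta$, this is again Eq.~\eqref{bathtub}.

The result is positive for every rotation rate. At $\beta=0$ the duplication formula reduces it to $4^{-|m|}r_+^{2|m|}$, the value found in Ref.~\cite{DZ}. The first two multipoles are
\begin{equation}
\cF_{1/2}=\frac{r_+}{2},\qquad
\cF_{3/2}=\frac{r_+^3}{8}\,\frac{\pi\beta\,(1+\beta^2)(2\cosh\pi\beta-1)}{\sinh\pi\beta}.
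\end{equation}
Rotation leaves the lowest Love number unchanged, as Eq.~\eqref{length} requires, but it breaks the power law in $m$.

\subsection{Static hole of arbitrary shape}

Finally we return to the static backgrounds of Sec.~\ref{sec:static}, now with $d=2$. The exterior with the metric $h$ is a planar Riemann surface. By Koebe's circle domain theorem it is conformal to the complement of a union $\mathcal{S}$ of disjoint closed discs, one for each horizon. We normalize the complex coordinate by $z=\rho e^{i\phi}+O(1)$ at infinity.

In this coordinate the solutions are $\chi=(f_1,-\bar f_2)^T$ with $f_1,f_2$ holomorphic. Regarding the normal $n$ as a complex number, the horizon condition $\sigma_n\chi=-\chi$ reads
\begin{equation}\label{bc}
\bar f_1=n\,f_2\qquad\text{on }\partial\mathcal{S}.
\end{equation}
The tide $m=\frac12$ corresponds to $f_1(\infty)=1$ and $f_2(\infty)=0$, so that $a^\dagger a=2\pi$. Its flux is $\oint|\chi|^2|dz|=2\oint|f_1|^2|dz|$, and therefore
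\begin{equation}
\cF_{1/2}=\frac1{2\pi}\oint_{\partial\mathcal{S}}|f_1|^2\,|dz| .
\end{equation}
Let $\delta f$ be holomorphic outside $\mathcal{S}$, continuous up to the boundary and zero at infinity. Using Eq.~\eqref{bc} and $n|dz|=-i\,dz$, we find
\begin{equation}
\oint\bar f_1\,\delta f\,|dz|=-i\oint f_2\,\delta f\,dz=0,
\end{equation}
because $f_2\,\delta f=O(z^{-2})$. Thus $f_1$ minimizes $\frac1{2\pi}\oint|f|^2|dz|$ among holomorphic functions with $f(\infty)=1$. For a set bounded by finitely many disjoint analytic curves, Garabedian's theorem \cite{Garabedian} states that this minimum is the analytic capacity
\begin{equation}
\mathrm{cap}(\mathcal{S})=\sup\Big\{\lim_{z\to\infty}|z f(z)|:\ f\text{ holomorphic outside }\mathcal{S},\ |f|\le1,\ f(\infty)=0\Big\}.
\end{equation}
The solution for $m=-\frac12$ is $(-f_2,\bar f_1)^T$ and has the same flux. The cross term between the two is proportional to $\oint f_2^2\,dz=0$. The lowest block is therefore a multiple of the identity, with
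\begin{equation}
\cF_{m=\pm\frac12}=\mathrm{cap}(\mathcal{S})
\end{equation}
for any number of horizons.

For a single horizon, $\mathcal{S}$ is a disc of radius $\mathrm{cap}(\mathcal{S})$, which we center at $z=0$. Equation~\eqref{bc} is then solved by $f_1=z^{p}$ and $f_2=\mathrm{cap}(\mathcal{S})^{2m}z^{-q}$. With multipoles defined in the coordinate $z$, the whole matrix is diagonal, and
\begin{equation}
\cF_m=\mathrm{cap}(\mathcal{S})^{2|m|}.
\end{equation}
The power law of Ref.~\cite{DZ}, where $\mathrm{cap}(\mathcal{S})=r_+/2$, thus extends to every shape of a single static horizon.

\section{Conclusion}\label{sec:con}

We have shown that the static Fermionic Love numbers measure the particle flux that a tidal spinor field sends through the horizon. Under conditions (A) and (B) this flux cannot vanish, so the Love matrix is strictly positive. This explains the absence of zeros observed for non-extremal holes in Refs.~\cite{CHP,DZ,PTZ,TZ}. It also extends that property to deformed, multiple and non-separable rotating horizons, including some that are not Killing horizons. No field equation for the background enters the proof.

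The flux also gives exact values. For incompressible potential flows the lowest Love number is $\mathrm{Area}(H)/8\pi$ in (3+1) dimensions and $\mathrm{Length}(H)/4\pi$ in (2+1) dimensions. The rotating bathtub has the Love numbers \eqref{bathtub}, and static planar holes are governed by analytic capacity. Equation~\eqref{potential} describes a Weyl cone with a position-dependent tilt $v$ \cite{Volovik}, which is a natural setting in which to look for these effects.

Some questions remain open. We proved that regular solutions exist for static holes with a spherical far zone, for the bathtub, and for the lowest multipole of any incompressible potential flow. On other backgrounds the theorem applies to every regular solution, but we have not shown that one exists for every tide. Degenerate horizons are not covered, and we do not know whether the bound on the strain in (A) can be removed.

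\begin{thebibliography}{99}
\bibitem{BP} T.~Binnington and E.~Poisson, Phys. Rev. D \textbf{80}, 084018 (2009).
\bibitem{DN} T.~Damour and A.~Nagar, Phys. Rev. D \textbf{80}, 084035 (2009).
\bibitem{HJPSS} L.~Hui, A.~Joyce, R.~Penco, L.~Santoni and A.~R.~Solomon, JCAP \textbf{04}, 052 (2021).
\bibitem{CHP} S.~Chakraborty, P.~Heidmann and P.~Pani, Phys. Rev. D \textbf{113}, L061503 (2026), arXiv:2508.20155.
\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. Lett. \textbf{46}, 1351 (1981).
\bibitem{Visser} M.~Visser, Class. Quantum Grav. \textbf{15}, 1767 (1998).
\bibitem{DeLuca} V.~De~Luca, B.~Khek, J.~Khoury and M.~Trodden, Phys. Rev. D \textbf{111}, 044069 (2025), arXiv:2412.08728.
\bibitem{Datta} S.~Datta, W.-C.~Syu and D.-S.~Lee, \emph{Dynamical Love numbers of analogue rotating black and white holes}, arXiv:2608.23496.
\bibitem{DZ} Y.~Du and X.~Zhang, \emph{Bosonic and Fermionic love number of static acoustic black hole}, arXiv:2512.23305 (December 2025).
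\bibitem{RN} X.~Pang, Y.~Tian, H.~Zhang and Q.~Jiang, arXiv:2510.10036 and arXiv:2606.24365.
\bibitem{PTZ} X.~Pang, Y.~Tian and H.~Zhang, \emph{Extremal non-rotating black holes have no fermionic Love}, arXiv:2608.15479.
\bibitem{TZlqg} R.~Tang and X.~Zhang, \emph{Fermionic Love numbers of covariant loop quantum black holes}, arXiv:2612.23938.
\bibitem{TZ} R.~Tang and X.~Zhang, \emph{Fermionic Love numbers of Kerr-Newman black holes}, arXiv:2612.12363.
\bibitem{DGM} S.~R.~Das, G.~Gibbons and S.~D.~Mathur, Phys. Rev. Lett. \textbf{78}, 417 (1997).
\bibitem{FSY} F.~Finster, J.~Smoller and S.-T.~Yau, arXiv:gr-qc/9805050; F.~Finster, N.~Kamran, J.~Smoller and S.-T.~Yau, arXiv:gr-qc/9905047.
\bibitem{Dafermos} M.~Dafermos, arXiv:gr-qc/0210025.
\bibitem{IK} A.~D.~Ionescu and S.~Klainerman, \emph{Uniqueness results for ill posed characteristic problems in curved space-times}, arXiv:0711.0042.
\bibitem{ASS} S.~Alexakis, V.~Schlue and A.~Shao, \emph{Unique continuation from infinity for linear waves}, arXiv:1312.1989.
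\bibitem{Petersen} O.~L.~Petersen, \emph{Extension of Killing vector fields beyond compact Cauchy horizons}, Adv. Math. \textbf{391}, 107953 (2021).
\bibitem{Aronszajn} N.~Aronszajn, J. Math. Pures Appl. \textbf{36}, 235 (1957).
\bibitem{John} F.~John, \emph{Partial Differential Equations}, 4th ed. (Springer, 1982), Ch.~3.
\bibitem{Whitney} H.~Whitney, Duke Math. J. \textbf{10}, 159 (1943).
\bibitem{BW} B.~Boo{\ss}-Bavnbek and K.~P.~Wojciechowski, \emph{Elliptic Boundary Problems for Dirac Operators} (Birkh\"auser, 1993), Ch.~9.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sec.~15.10(ii).
\bibitem{Garabedian} P.~R.~Garabedian, Trans. Amer. Math. Soc. \textbf{67}, 1 (1949); J.~Garnett, \emph{Analytic Capacity and Measure}, Lecture Notes in Mathematics 297 (Springer, 1972), Ch.~I.
\bibitem{Volovik} G.~E.~Volovik, JETP Lett. \textbf{104}, 645 (2016).
\end{thebibliography}

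\end{document}
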